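# Locality of the giant on expanders at every parameter and for arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alimohammadi, Borgs and Saberi proved that, on large-set expanders of bounded average degree, the density of the percolation giant is determined by the local limit when $p\ne p_c$. We prove this uniformly in $p\in[0,1]$, with no assumption on degrees and under a weaker expansion hypothesis. In the same generality we prove their conjectured formula for the strongly connected giant. The proof rests on an explicit power-law bound for arbitrary weighted graphs. That bound also gives uniqueness of the giant whenever the expansion is $\gg1/\log n$, which is optimal. We then show that, on any graph sequence, uniqueness of the giant at a single parameter implies concentration of its size and is equivalent to the bow-tie structure of directed percolation. For this we prove a three-point inequality which implies a conjecture of Gladkov and Zimin.

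## 1. Introduction

### 1.1 Setting

A *weighted graph* is a set $V$ of $n$ vertices with symmetric weights $w_{xy}\in[0,\infty]$, where $w_{xx}=0$. In *percolation*, each pair $e=\{x,y\}$ is open independently with probability $p_e=1-e^{-w_e}$. In *directed percolation*, each of the arcs $(x,y)$ and $(y,x)$ is open independently with that probability. Percolation with parameter $p$ on a graph $G$ is the case where $w_e=-\log(1-p)$ on the edges of $G$ and $w_e=0$ elsewhere.

Write $\|A\|=|A|/n$. We use the following notation.

- $K_v$ is the cluster of $v$, and $C_1,C_2,\dots$ are the clusters in decreasing order of size.
- In directed percolation, $K_v^+=\{u:v\to u\}$ and $K_v^-=\{u:u\to v\}$.
- $\Sigma_1,\Sigma_2,\dots$ are the strongly connected components in decreasing order of size.
- $\mathrm{In}=\{v:v\to\Sigma_1\}$ and $\mathrm{Out}=\{v:\Sigma_1\to v\}$.

Ties are broken by a fixed rule, and missing components are empty. The *bow-tie property* of a sequence of weighted graphs is
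$$\#\{(u,v): u\to v,\ (u,v)\notin \mathrm{In}\times\mathrm{Out}\}=o_{\mathbb P}(n^2).\tag{B}$$
Equivalently, for a typical vertex $v$, the set $K_v^+$ agrees up to $o(n)$ vertices with $\mathrm{Out}$ if $v\in\mathrm{In}$, and with the empty set otherwise.

For a graph $G$, let $\phi(G,\varepsilon)$ be the minimum of $e(A,V\setminus A)/|A|$ over $\varepsilon n\le|A|\le n/2$. Our expansion hypothesis on a sequence of possibly random graphs is:
$$\text{for every }\varepsilon\in(0,\tfrac12)\text{ there is }\alpha>0\text{ with }\mathbb P(\phi(G_n,\varepsilon)\ge\alpha)\to1.\tag{E}$$
For a law $\mu$ on locally finite rooted graphs $(G,o)$, put
$$\zeta(p)=\mathbb E_\mu\mathbb P_p(|K_o|=\infty),\qquad \zeta^{+-}(p)=\mathbb E_\mu\mathbb P_p(|K_o^+|=|K_o^-|=\infty),$$
and $p_c=\inf\{p:\zeta(p)>0\}$.

### 1.2 Previous results

For bounded-degree expanders, Alon, Benjamini and Stacey [4] proved that the giant is unique, and indeed that $|C_2|\le n^\omega$ with high probability for some $\omega<1$. They conjectured that weaker expansion suffices for uniqueness. Locality of the threshold on such graphs is due to Benjamini, Nachmias and Peres [5] and Sarkar [16]. Krivelevich, Lubetzky and Sudakov [13] found the size of the giant on regular expanders of high girth.

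Alimohammadi, Borgs and Saberi [3] proved two main theorems.

1. Suppose $G_n\to\mu$ locally in probability, the average degree is bounded, and (E) holds with $\alpha$ independent of $\varepsilon$. Then $\|C_1\|\to\zeta(p)$ for $p\neq p_c$ [3, Theorem 1.1]. The point $p_c$ is covered when $\zeta$ is otherwise known to be continuous there, for example by [2, Theorem 8.11].
2. Suppose that, on a whole interval to the left of $p$, the giant is uniformly unique and its density converges to a function that is left-continuous at $p$. Then (B) holds at $p$ and $\|\Sigma_1\|$ is concentrated [3, Theorem 1.3].

They conjectured that $\|\Sigma_1\|\to\zeta^{+-}(p)$ [3, Remark 1.5] and proved this for deterministic tree limits.

Ren and Sun [15] later proved locality of the *threshold* under (E), assuming $\mathbb E_\mu\deg(o)<\infty$. They do not identify the size of the giant. Van der Hofstad [10] and van der Hofstad and Pandey [11] showed that the giant, respectively the strong giant, is local exactly when few pairs of vertices have large but mutually disconnected clusters. That criterion has to be verified for each model.

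### 1.3 New results

**Theorem 1 (locality).** Let $G_n$ be possibly random graphs on $n$ vertices that satisfy (E) and converge locally in probability to a non-random law $\mu$. Then $\zeta$ and $\zeta^{+-}$ are continuous on $[0,1]$. Under the standard monotone coupling,
$$\sup_{p\in[0,1]}\Big(\big|\|C_1\|-\zeta(p)\big|+\big|\|\Sigma_1\|-\zeta^{+-}(p)\big|+\|C_2\|+\|\Sigma_2\|\Big)\xrightarrow{\ \mathbb P\ }0 .$$
Property (B) holds for every $p$. If $\zeta(p)>0$, then $\|\mathrm{In}\|$ and $\|\mathrm{Out}\|$ converge in probability to $\zeta(p)$.

No degree assumption is made on $G_n$ or on $\mu$. Section 6 shows that (E) is necessary if the conclusion is to survive the deletion of $o(n)$ edges.

In the cases already covered by [3, Theorem 1.1], the formula for $\Sigma_1$ can also be obtained by combining the coupling in [3] with [11]. The main new content lies in the next three theorems, none of which involves a local limit.

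Call a weighted graph *$(\alpha,\varepsilon)$-expanding* if $\sum_{x\in A,\,y\notin A}w_{xy}\ge\alpha|A|$ whenever $\varepsilon n\le|A|\le n/2$. Define
$$r_k=\mathbb E\sum_{i\ge2}\|C_i\|\,\mathbf 1\{|C_i|\ge k\}.$$

**Theorem 2 (a degree-free power law).** Let $0<\alpha\le1$ and $\varepsilon\ge0$. Every $(\alpha,\varepsilon)$-expanding weighted graph satisfies, for every integer $k\ge1$,
$$r_k\le 6\varepsilon+16\,k^{-\alpha/10}.$$

This has two immediate consequences.

- If $\varepsilon=0$, then $\mathbb P(|C_2|\ge k)\le16\,n\,k^{-1-\alpha/10}$. This extends the polynomial bound of [4] to arbitrary degrees and weights.
- If $\varepsilon_n\to0$ and $\alpha_n\log n\to\infty$, then $\mathbb E\|C_2\|\to0$; take $k=\lceil\sqrt n\rceil$. Section 6 shows that the order $1/\log n$ is optimal.

The next theorem removes the interval, the convergence assumption and the continuity assumption from [3, Theorem 1.3], and adds a converse. For random graphs it applies conditionally on the graph.

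**Theorem 3 (uniqueness suffices).**

(a) On every weighted graph, $\operatorname{Var}\|C_1\|\le10\sqrt s\,\log(e/s)$, where $s=\mathbb E\|C_2\|$.

(b) A sequence of deterministic weighted graphs with $n\to\infty$ satisfies (B) if and only if $\|C_2\|\to0$ in probability. In that case, with $\theta_n=\mathbb E\|C_1\|$,
$$\|\Sigma_1\|=\mathbb E\|\Sigma_1\|+o_{\mathbb P}(1),\qquad \theta_n^2-o(1)\le\mathbb E\|\Sigma_1\|\le\theta_n+o(1),\qquad\|\Sigma_2\|=o_{\mathbb P}(1).$$
If also $\liminf\theta_n>0$, then $\|\mathrm{In}\|$ and $\|\mathrm{Out}\|$ both equal $\theta_n+o_{\mathbb P}(1)$.

An implication in the direction opposite to (a), under a lower bound on the two-point function, appears in Easo and Hutchcroft [7, Lemma 3.6]. We deduce Theorem 3 from the following inequality.

**Theorem 4 (three-point inequality).** For any vertices $a,b,c$ of a weighted graph, with $W=\mathbb P(a\leftrightarrow b,\ a\nleftrightarrow c)$,
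$$\mathbb P(a\leftrightarrow c,\ b\leftrightarrow c)-\mathbb P(a\leftrightarrow c)\,\mathbb P(b\leftrightarrow c)\le 8W\log(1/W).$$

In partition notation, the left side is at least $\mathbb P(abc)\mathbb P(a|b|c)-\mathbb P(ac|b)\mathbb P(a|bc)$. Gladkov and Zimin conjectured that this quantity is bounded above by a function of $\mathbb P(ab|c)$ that tends to $0$ with it ([9, Conjecture 6.3], in the numbering quoted in [8]). Gladkov [8] proved the case in which $\mathbb P(ac|b)$ also tends to $0$. Theorem 4 gives the full conjecture.

We use two outside results. The first is Harris's inequality: increasing functions of independent bits have nonnegative covariance. The second is an inequality of van den Berg, Häggström and Kahn, stated as (6) below.

## 2. Proof of Theorem 2

Throughout the paper, given $h>0$, let $S\subseteq V$ contain each vertex with probability $1-e^{-h}$, independently of other vertices and of the percolation. Let $D$ be the union of the clusters that meet $S$.

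In this section we may assume that all weights are finite. Indeed, truncating them at a level $M\ge n$ preserves expansion, and $r_k$ is continuous in the $p_e$.

As in [4], we show that few edges join distinct large clusters and then play this against expansion. The first lemma is a degree-free form of the Aizenman–Kesten–Newman argument [1] and of Hutchcroft's two-ghost inequality [12]. Its first step is a decision-tree bound in the style of [14].

**Lemma 5.** On every weighted graph with finite weights,
$$\sum_{\{x,y\}}w_{xy}\,\mathbb P(x,y\in D,\ x\nleftrightarrow y)\le n\sqrt h .$$

*Proof.* Let $\mathbb P_t$ denote percolation with weights $tw$, and let a prime denote the derivative at $t=1$. We first show that
$$\mathbb P_t(|K_v|>j)'\le\tfrac12\sqrt j.\tag{1}$$

Grow a set from $\{v\}$ as follows. Query the first unqueried edge of positive weight with exactly one endpoint in the current set. If it is open, add its other endpoint. Stop when $j$ open edges have been found or no such edge remains.

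The transcript determines whether $|K_v|>j$. The logarithmic derivative of the probability of the transcript is
$$Z=\sum_{e\text{ queried}}\frac{w_e}{p_e}\big(\mathbf 1\{e\text{ open}\}-p_e\big).$$
This is a sum of martingale differences, so $\mathbb EZ=0$. Since $w\le2\sinh(w/2)$, we have $w_e^2(1-p_e)\le p_e^2$. Therefore
$$\mathbb EZ^2=\mathbb E\sum_{e\text{ queried}}\frac{w_e^2(1-p_e)}{p_e}\le\mathbb E\sum_{e\text{ queried}}p_e=\mathbb E\,\#\{\text{open queried edges}\}\le j .$$
The left side of (1) equals $\operatorname{Cov}(\mathbf 1\{|K_v|>j\},Z)$, so (1) follows from Cauchy–Schwarz.

Now let $f(j)=(1-e^{-hj})/j$. This function is decreasing and is at most $\min(h,1/j)$. For a configuration $\omega$, put
$$F(\omega)=\sum_{\text{clusters }K}(1-e^{-h|K|})=\sum_vf(|K_v|).$$
Russo's formula reads $(\mathbb E_tF)'=\sum_ew_e\,\mathbb E[F(\omega\cup e)-F(\omega)]$. Joining distinct clusters $K$ and $K'$ lowers $F$ by $(1-e^{-h|K|})(1-e^{-h|K'|})$, which is the probability that both meet $S$. So the sum in the lemma equals $-(\mathbb E_tF)'$. By (1) and summation by parts,
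$$\begin{aligned}-(\mathbb E_tF)'&=\sum_v\sum_{j\ge1}\big(f(j)-f(j+1)\big)\,\mathbb P_t(|K_v|>j)'\\&\le\frac n2\sum_{j\ge1}f(j)\big(\sqrt j-\sqrt{j-1}\big)\le\frac n2\int_0^\infty\min(h,1/u)\frac{du}{2\sqrt u}=n\sqrt h.\qquad\blacksquare\end{aligned}$$

The next lemma replaces the usual device of opening a path, whose cost depends on the degrees.

**Lemma 6.** Let $T\subseteq V$ and $\tau(x)=\mathbb P(x\leftrightarrow T)$. For every $x$,
$$\sum_yw_{xy}\big(\tau(y)-\tau(x)\big)^+\le\tau(x).\tag{2}$$

*Proof.* This is trivial if $x\in T$. Otherwise, let $\lambda$ be the total weight of the edges from $x$ to vertices that are connected to $T$ within $V\setminus\{x\}$. Given the edges not incident to $x$, the event $x\nleftrightarrow T$ has probability $e^{-\lambda}$. Hence the left side of (2) is at most
$$\sum_yw_{xy}\,\mathbb P(y\leftrightarrow T,\ x\nleftrightarrow T)=\mathbb E[\lambda e^{-\lambda}]\le\mathbb E[1-e^{-\lambda}]=\tau(x).\qquad\blacksquare$$

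Expansion enters only through the following deterministic lemma. As in Moser's proof of the Harnack inequality, we compare small positive and negative powers of a function. Write $\langle g\rangle=\frac1n\sum_xg(x)$.

**Lemma 7.** Let the graph be $(\alpha,\delta)$-expanding, with $0<\alpha\le1$ and $\delta>0$, and let $\|U\|\ge\delta$. Suppose $\tau:V\to[0,1]$ vanishes on $U$ and satisfies (2) at every $x\notin U$. Put $Q=\frac1n\sum_{x\in U}\sum_yw_{xy}\tau(y)$. Then
$$\langle\tau\rangle\le\delta+\frac4\delta\Big(\frac Q\delta\Big)^{\alpha/2}.$$

*Proof.* Let $b$ be the $\lceil\delta n\rceil$-th largest value of $\tau$, counted with multiplicity. Fix $a>Q/\delta$, and put
$$\sigma=a+\min(\tau,b),\qquad\gamma=\alpha/2.$$
The function $\sigma$ attains its minimum $a$ on at least $\delta n$ vertices. The same is true of its maximum $a+b$.

Let $d(x)=\sum_yw_{xy}(\sigma(y)-\sigma(x))^+$. For $x\notin U$ we have $d(x)\le\sigma(x)$: if $\tau(x)\ge b$ then $d(x)=0$, and otherwise (2) applies. On $U$ we have $\sigma=a$, and $\sum_{x\in U}d(x)\le nQ\le a|U|$.

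Let $g$ be either $\sigma^\gamma$ or $\sigma^{-\gamma}$. If $\sigma(y)\ge\sigma(x)$, the mean value theorem gives
$$|g(y)-g(x)|\le\gamma\, g(x)\,\frac{\sigma(y)-\sigma(x)}{\sigma(x)}.$$
Summing, and using that $g$ is constant on $U$, we get
$$\sum_{\{x,y\}}w_{xy}|g(x)-g(y)|\le\gamma\sum_xg(x)\frac{d(x)}{\sigma(x)}\le\gamma n\langle g\rangle.\tag{3}$$

Let $m$ be a median of $\sigma$. Then the corresponding power $\bar g=m^{\pm\gamma}$ is a median of $g$. Consider the sets $\{g>u\}$ with $u\ge\bar g$ and the sets $\{g\le u\}$ with $u<\bar g$. Each has at most $n/2$ vertices, and each is either empty or has at least $\delta n$ vertices. Applying expansion to them and integrating over $u$ gives
$$\sum_{\{x,y\}}w_{xy}|g(x)-g(y)|\ge\alpha n\,\langle|g-\bar g|\rangle\ge\alpha n\,(\langle g\rangle-\bar g).\tag{4}$$

By (3) and (4), $\langle g\rangle\le2\bar g$. Multiplying the two cases gives $\langle\sigma^\gamma\rangle\langle\sigma^{-\gamma}\rangle\le4$. Since $\langle\sigma^{-\gamma}\rangle\ge\delta a^{-\gamma}$, we obtain $\langle\sigma^\gamma\rangle\le4a^\gamma/\delta$.

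Fewer than $\delta n$ vertices have $\tau>b$, and $\min(\tau,b)\le\min(\tau,b)^\gamma\le\sigma^\gamma$. Hence $\langle\tau\rangle\le\delta+4a^\gamma/\delta$. Let $a\downarrow Q/\delta$. ∎

*Proof of Theorem 2.* Put $h=1/k$ and $\delta=\max(\varepsilon,k^{-\alpha/10})$. We may assume $\delta<1/2$, since otherwise the claimed bound exceeds $1$.

Reveal $S$. Then reveal the clusters of the vertices of $S$, one complete cluster at a time, in a fixed order. Stop when their union $U$ satisfies $\|U\|\ge\delta$ or when $S$ is exhausted. Let $\mathcal F$ be the information revealed.

Only edges with an endpoint in $U$ have been examined. So, given $\mathcal F$, the configuration on $V\setminus U$ is percolation with the original weights. Define
$$\tau(x)=\mathbb P(x\in D\setminus U\mid\mathcal F).$$
This function vanishes on $U$. Lemma 6, applied in $V\setminus U$ with $T=S\setminus U$, shows that it satisfies (2) off $U$; the terms with $y\in U$ are zero.

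Define $Q$ as in Lemma 7. An edge from $U$ to $D\setminus U$ joins distinct clusters in $D$, so Lemma 5 gives $\mathbb EQ\le k^{-1/2}$.

If $\|U\|<\delta$, then $D=U$ and $\tau=0$. Otherwise Lemma 7 applies. By Jensen's inequality,
$$\mathbb E\|D\setminus U\|=\mathbb E\langle\tau\rangle\le\delta+4\delta^{-3/2}k^{-\alpha/4}\le\delta+4k^{-\alpha/10}.$$

Let $D^*$ be a largest cluster contained in $D$, or the empty set if $D$ is empty. Removing the last revealed cluster from $U$ leaves fewer than $\delta n$ vertices. Thus $\|U\|\le\delta+\|D^*\|$, and
$$\mathbb E\big[\|D\|-\|D^*\|\big]\le2\delta+4k^{-\alpha/10}\le2\varepsilon+6k^{-\alpha/10}.\tag{5}$$

On the other hand,
$$\|D\|-\|D^*\|\ge\sum_{i\ge2}\|C_i\|\,\mathbf 1\{C_1\text{ and }C_i\text{ both meet }S\}.$$
Given the configuration, if $|C_i|\ge k$ then the event in the indicator has probability at least $(1-e^{-1})^2$. So the left side of (5) is at least $(1-e^{-1})^2r_k$. Since $(1-e^{-1})^{-2}<2.6$, the theorem follows. ∎

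## 3. Proof of Theorem 4

Van den Berg, Häggström and Kahn [6] proved that, in bond percolation with arbitrary edge probabilities, the clusters of $a$ and $c$ are negatively correlated given $a\nleftrightarrow c$. In particular, whenever $\mathbb P(a\nleftrightarrow c)>0$,
$$\mathbb P(a\leftrightarrow b,\ x\leftrightarrow c\mid a\nleftrightarrow c)\le\mathbb P(a\leftrightarrow b\mid a\nleftrightarrow c)\,\mathbb P(x\leftrightarrow c\mid a\nleftrightarrow c).\tag{6}$$

We work with finite multigraphs and allow $a,b,c$ to coincide. By continuity we may assume that all edge probabilities lie in $(0,1)$. Let $\Gamma$ be the covariance in Theorem 4, and put
$$X=\mathbb P(a\nleftrightarrow c),\qquad Y=\mathbb P(b\nleftrightarrow c),\qquad\Phi=W\log\frac XW+W\log\frac1W,$$
with $\Phi=0$ if $W=0$. Since $W\le X\le1$, we have $0\le\Phi\le2W\log(1/W)$. We prove
$$\Gamma\le4\Phi$$
by induction on the number of edges.

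If $a=c$, or if no edge joins $a$ to another vertex, then $\Gamma=0$. Otherwise choose an edge $e=\{a,x\}$ with $x\neq a$, and let $p$ be its probability. Superscripts $0$ and $1$ refer to the multigraphs in which $e$ is deleted and contracted, respectively. Note that $X^0>0$. The law of total covariance gives
$$\Gamma=(1-p)\Gamma^0+p\Gamma^1+J,\qquad J=p(1-p)(X^0-X^1)(Y^0-Y^1).$$
It therefore suffices to prove
$$J\le4\big(\Phi-(1-p)\Phi^0-p\Phi^1\big).\tag{7}$$

**Step 1: the effect of opening $e$.** Let $\mathcal E=\{x\in K_b,\ a\notin K_b,\ c\notin K_b\}$, and put
$$\rho=\mathbb P^0(x\leftrightarrow c\mid a\nleftrightarrow c),\qquad y_1=\mathbb P^0(a\leftrightarrow b,\ x\leftrightarrow c,\ a\nleftrightarrow c),$$
$$y_2=\mathbb P^0(\mathcal E,\ a\leftrightarrow c),\qquad z=\mathbb P^0(\mathcal E,\ a\nleftrightarrow c).$$
Opening $e$ merges the clusters of $a$ and $x$. Hence
$$X^1=(1-\rho)X^0,\qquad Y^0-Y^1=y_1+y_2,\qquad W^1-W^0=z-y_1 .$$
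By (6), $y_1\le\rho W^0$. In particular $W^1\ge(1-\rho)W^0$.

Condition on $K_b=B$, where $a,c\notin B$. The configuration off $B$ is percolation on a subgraph, so $a\nleftrightarrow c$ has conditional probability at least $X^0$. Thus $z\ge X^0(y_2+z)$, and
$$X^0(y_1+y_2)\le X^0y_1+(1-X^0)z\le\max(y_1,z)=y_1+(W^1-W^0)^+ .$$
It follows that
$$J\le p(1-p)\,\rho\,\big(\rho W^0+(W^1-W^0)^+\big).\tag{8}$$
If $W=0$, then $W^0=W^1=0$ and (7) holds. Assume from now on that $W>0$.

**Step 2: a change of variables.** Put
$$s=\frac{pX^1}X,\qquad t=\frac{pW^1}W,\qquad u=\max(p,t).$$
The relations $X^1=(1-\rho)X^0$ and $W^1\ge(1-\rho)W^0$ give $s\le p$ and $s\le t$. Direct calculation gives
$$\rho=\frac{p-s}{p(1-s)}\le\frac{u-s}{u(1-s)},\qquad(1-p)W^0=(1-t)W,\qquad p(1-p)(W^1-W^0)=(t-p)W .$$
So (8) becomes
$$\frac JW\le\rho\Big(\frac{1-t}{1-s}(p-s)+(t-p)^+\Big)\le\rho\,(u-s)\le\frac{(u-s)^2}{u(1-s)}.\tag{9}$$

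**Step 3: entropy.** Let $H(t\,|\,q)=t\log\frac tq+(1-t)\log\frac{1-t}{1-q}$, where terms with a zero prefactor vanish. If $s=0$ then $t=0$, so $H(t\,|\,s)$ is finite. Substitute
$$W^1=\frac tpW,\quad W^0=\frac{1-t}{1-p}W,\quad X^1=\frac spX,\quad X^0=\frac{1-s}{1-p}X$$
into the definition of $\Phi$. This gives
$$\Phi-(1-p)\Phi^0-p\Phi^1=W\big(H(t\,|\,s)+H(t\,|\,p)\big).\tag{10}$$

The numbers $s,t,p$ lie in $[s,u]$, and $v(1-v)\le u(1-s)$ on that interval. Hence, for $q\in\{s,p\}$,
$$H(t\,|\,q)=\int_q^t\frac{t-v}{v(1-v)}\,dv\ge\frac{(t-q)^2}{2u(1-s)} .$$
Finally, $(u-s)^2\le2(t-s)^2+2(t-p)^2$, whether $u=t$ or $u=p$. Together with (9) and (10), this proves (7). ∎

## 4. Proof of Theorem 3

### 4.1 Concentration

**Lemma 8.** On every weighted graph, if $h=m/n$ with $m\ge1$, then $\operatorname{Var}\|D\|\le3\log(em)/m$.

*Proof.* Add a vertex $c$ joined to every vertex of $V$ with weight $h$. We may identify $D$ with $\{v\in V:v\leftrightarrow c\}$. Theorem 4 gives
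$$\operatorname{Var}\|D\|\le\frac8{n^2}\sum_{a,b\in V}W_{ab}\log\frac1{W_{ab}},\qquad W_{ab}=\mathbb P(b\in K_a,\ K_a\cap S=\emptyset),$$
where $K_a$ is the cluster in the original graph. The average of $W_{ab}$ over $a$ and $b$ is
$$\frac1n\sum_a\mathbb E\big[\|K_a\|e^{-m\|K_a\|}\big]\le\frac1{em}.$$
The function $x\log(1/x)$ is concave on $[0,1]$ and increasing on $[0,1/e]$. Apply Jensen's inequality and use $8/e<3$. ∎

*Proof of Theorem 3(a).* With $h=m/n$,
$$\mathbb E\|D\triangle C_1\|\le\mathbb E\big[\|C_1\|e^{-m\|C_1\|}\big]+m\,\mathbb E\sum_{i\ge2}\|C_i\|^2\le\frac1m+ms .$$
Since $(\|D\|-\|C_1\|)^2\le\|D\triangle C_1\|$, Lemma 8 gives
$$\operatorname{Var}\|C_1\|\le2\operatorname{Var}\|D\|+\frac2m+2ms\le\frac{8\log(em)}m+2ms.$$
Take $m=s^{-1/2}$, or let $m\to\infty$ if $s=0$. ∎

### 4.2 The directed model

The following is a version of the coupling in [3, Lemma 4.1].

**Lemma 9.**

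(i) For $T\subseteq V$, each of the sets $\{v:T\to v\}$ and $\{v:v\to T\}$ has the law of $\{v:v\leftrightarrow T\}$.

(ii) For disjoint sets $A\ni u$ and $B\ni v$, we have $\mathbb P(K_u^+=A,\ K_v^-=B)=\mathbb P(K_u=A,\ K_v=B)$.

*Proof.* (i) Grow each of the three sets from $T$ by testing pairs with one endpoint inside the current set and one outside. Each unordered pair $e$ is tested at most once. In all three explorations the test succeeds with conditional probability $p_e$.

(ii) The event $K_u^+=A$ depends only on arcs with tail in $A$. On this event no open arc leaves $A$, so $K_v^-$ can be computed within $V\setminus A$, where the arcs are unconditioned. Similarly, given $K_u=A$, the cluster $K_v$ is that of percolation on $V\setminus A$. Apply (i) in $V$ and in $V\setminus A$. ∎

Put
$$L_k=\{v:|K_v|\ge k\},\qquad L_k^\pm=\{v:|K_v^\pm|\ge k\},\qquad I_k=L_k^+\cap L_k^-.$$
Let $N_k$ be the number of pairs $(u,v)\in L_k^+\times L_k^-$ with $u\nrightarrow v$. Since $u\nrightarrow v$ exactly when $K_u^+\cap K_v^-=\emptyset$, Lemma 9(ii) gives
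$$\mathbb EN_k=\mathbb E\,\#\{(u,v)\in L_k\times L_k:u\nleftrightarrow v\}.$$
Consequently
$$k^2\,\mathbb P(|C_2|\ge k)\le\mathbb EN_k\le2n^2r_k.\tag{11}$$

**Proposition 10.** Consider a sequence of deterministic weighted graphs, and integers $k=k_n\ge1$ with $k/n\to0$ and $r_k\to0$. Then (B) and all the conclusions of Theorem 3(b) hold. Moreover,
$$\|C_1\|=\mathbb E\|L_k\|+o_{\mathbb P}(1),\qquad\|C_2\|=o_{\mathbb P}(1),\qquad\|\Sigma_1\|=\mathbb E\|I_k\|+o_{\mathbb P}(1).$$

*Proof.* We drop the subscript $k$ from the sets and from $N$. Write $A\approx A'$ if $\mathbb E\|A\triangle A'\|\to0$. Both $\mathbb E\|L\triangle C_1\|$ and $\mathbb E\|C_2\|$ are at most $r_k+k/n$. In particular, $L\approx C_1$.

*Concentration.* Take $m=\sqrt{n/k}\to\infty$ and $h=m/n$. Then
$$\mathbb E\|D\triangle L\|\le hk+r_k+\mathbb E\big[\|C_1\|e^{-m\|C_1\|}\big]\le r_k+2/m\to0.$$
Let $D^\pm=\{v:K_v^\pm\cap S\ne\emptyset\}$, with $S$ independent of the arcs. By Lemma 9(i) with $T=S$, each of $D^\pm$ has the law of $D$. By the same lemma with $T=\{v\}$, we have $\mathbb E\|D^\pm\triangle L^\pm\|=\mathbb E\|D\triangle L\|$. Lemma 8 now shows that $\|C_1\|$, $\|L^+\|$ and $\|L^-\|$ all equal $\theta_n+o_{\mathbb P}(1)$.

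The variables $\|D^+\cap D^-\|$ and $\|D^+\cup D^-\|$ are increasing in the arcs and in $S$. Their sum is $\|D^+\|+\|D^-\|$. By Harris's inequality,
$$\operatorname{Var}\|D^+\cap D^-\|\le\operatorname{Var}\big(\|D^+\|+\|D^-\|\big)\le4\operatorname{Var}\|D\|\to0 .$$
Since $I\approx D^+\cap D^-$, we get $\|I\|=\mathbb E\|I\|+o_{\mathbb P}(1)$. Cauchy–Schwarz, Harris's inequality and Lemma 9(i) also give
$$(\mathbb E\|L\|)^2\le\frac1n\sum_v\mathbb P(v\in L)^2\le\mathbb E\|I\|\le\mathbb E\|L\|.\tag{12}$$

*The strong giant.* The set $I$ is a union of strongly connected components, and every component outside $I$ has fewer than $k$ vertices. Let $\Sigma$ be a largest component inside $I$, or the empty set if $I$ is empty. At most $2N$ ordered pairs in $I\times I$ lie in different components. Hence
$$(|I|-|\Sigma|)^2\le|I|\,(|I|-|\Sigma|)\le2N.$$
By (11), $N=o_{\mathbb P}(n^2)$. So $\|\Sigma_1\|=\|I\|+o_{\mathbb P}(1)$ and $\|\Sigma_2\|=o_{\mathbb P}(1)$. The bounds on $\mathbb E\|\Sigma_1\|$ follow from (12).

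*The bow-tie.* By passing to subsequences we may assume $\theta_n\to\theta$. If $\theta=0$, then (B) holds because
$$\mathbb E\,\#\{(u,v):u\to v\}=\sum_u\mathbb E|K_u|\le n^2\theta_n.$$

Suppose $\theta>0$. With high probability $|\Sigma_1|\ge\theta^2n/2\ge k$. On this event $\mathrm{In}\subseteq L^+$, $\Sigma_1\subseteq L^-$, and
$$|L^+\setminus\mathrm{In}|\cdot|\Sigma_1|\le N.$$
Hence $\mathrm{In}\approx L^+$, and symmetrically $\mathrm{Out}\approx L^-$. At most $2nk$ pairs with $u\to v$ lie outside $L^+\times L^-$. This proves (B) and the statements about $\|\mathrm{In}\|$ and $\|\mathrm{Out}\|$. ∎

*Proof of Theorem 3(b).* Suppose $s=\mathbb E\|C_2\|\to0$, and take $k=\lfloor n\sqrt s\rfloor+1$. Then $k/n\to0$ and $r_k\le\mathbb P(|C_2|\ge k)\le\sqrt s$, so Proposition 10 applies.

Conversely, assume (B). Fix $\varepsilon>0$, put $k=\lceil\varepsilon n\rceil$, and let $M$ be the number of pairs counted in (B). Every $u\in L_k^+\setminus\mathrm{In}$ is the first entry of at least $k$ such pairs. So $|L_k^+\setminus\mathrm{In}|\le M/k$, and likewise $|L_k^-\setminus\mathrm{Out}|\le M/k$.

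Every pair in $\mathrm{In}\times\mathrm{Out}$ satisfies $u\to v$. Therefore $N_k\le2nM/k\le2M/\varepsilon$. By (11),
$$\mathbb P(\|C_2\|\ge\varepsilon)\le\frac{2\,\mathbb EM}{\varepsilon^3n^2}\to0.\qquad\blacksquare$$

## 5. Proof of Theorem 1

**Reduction to deterministic graphs.** Realize all the $G_n$ on one probability space. There are countably many types of finite rooted balls, and it suffices to check (E) for $\varepsilon=1/3,1/4,\dots$. So every subsequence has a further subsequence along which, almost surely, the realized graphs converge locally to $\mu$ and satisfy (E). By conditioning and bounded convergence, we may assume that the $G_n$ are deterministic.

Let $\zeta_k$ and $\zeta_k^{+-}$ be defined like $\zeta$ and $\zeta^{+-}$, with "$\ge k$" in place of "$=\infty$". These events depend only on the ball of radius $k$ around the root. So $\zeta_k$ and $\zeta_k^{+-}$ are continuous in $p$, and local convergence gives
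$$\mathbb E\|L_k\|\to\zeta_k(p),\qquad\mathbb E\|I_k\|\to\zeta_k^{+-}(p).\tag{13}$$

Fix $\varepsilon$, and take $\alpha=\alpha(\varepsilon)\le1$ from (E). Since $-\log(1-p)\ge p$, Theorem 2 gives
$$r_k\le6\varepsilon+16k^{-\alpha p/10}\qquad\text{for all }n\ge n_0(\varepsilon),\ k\ge1,\ p\in(0,1].\tag{14}$$

**Continuity.** For $l\ge k$ we have $\mathbb E\|L_k\setminus L_l\|\le r_k+l/n$. By Lemma 9(i), $\mathbb E\|I_k\setminus I_l\|$ is at most twice this bound. Let $n\to\infty$ and then $l\to\infty$. We obtain
$$0\le\zeta_k(p)-\zeta(p)\le6\varepsilon+16k^{-\alpha p/10},\qquad0\le\zeta_k^{+-}(p)-\zeta^{+-}(p)\le12\varepsilon+32k^{-\alpha p/10}.\tag{15}$$
Since $\varepsilon$ is arbitrary, both sequences converge uniformly on $[p_0,1]$ for every $p_0>0$. Hence $\zeta$ and $\zeta^{+-}$ are continuous on $(0,1]$. They are continuous at $0$ because they are bounded by the continuous functions $\zeta_2$ and $\zeta_2^{+-}$, which vanish there.

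**Fixed $p$.** The case $p=0$ is trivial. For $p>0$, use (13) to choose $k_n\to\infty$ so slowly that
$$k_n/n\to0,\qquad\mathbb E\|L_{k_n}\|\to\zeta(p),\qquad\mathbb E\|I_{k_n}\|\to\zeta^{+-}(p).$$
By (14), $r_{k_n}\to0$. Proposition 10 now gives every assertion of the theorem at this $p$.

**Uniformity.** Under the monotone coupling, the four functions
$$\|C_1\|,\qquad\|C_1\|+\|C_2\|,\qquad\|\Sigma_1\|,\qquad\|\Sigma_1\|+\|\Sigma_2\|$$
are nondecreasing in $p$, because components only merge. At each $p$, the first two converge in probability to $\zeta(p)$ and the last two to $\zeta^{+-}(p)$. These limits are continuous. Comparing with the values on a fine finite grid gives uniform convergence in probability. ∎

**Remark.** If $\alpha\le1$ does not depend on $\varepsilon$, as in [3], then (15) yields
$$\mathbb E_\mu\mathbb P_p(k\le|K_o|<\infty)\le16\,k^{-\alpha p/10}$$
for all $p$ and $k$, including at $p=p_c$.

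## 6. Optimality of the expansion hypotheses

**Proposition 11.** Let deterministic graphs $G_n$ converge locally to a law $\mu$ supported on infinite graphs. Then (E) holds if and only if every sequence obtained from $G_n$ by deleting $o(n)$ edges satisfies $\|C_1\|\to\zeta(p)$ in probability for all $p$.

*Proof.* Deleting $o(n)$ edges clearly preserves (E). It also preserves the local limit, as follows. The ball $B_j(v)$ can change only if $v$ is within distance $j$ of an endpoint $x$ of a deleted edge, and then $B_j(x)\subseteq B_{2j}(v)$. So each such $x$ affects at most $M$ vertices $v$ with $|B_{2j}(v)|\le M$. By local convergence, the limiting proportion of vertices with $|B_{2j}(v)|>M$ tends to $0$ as $M\to\infty$. Theorem 1 therefore gives one direction.

If (E) fails, there are an $\varepsilon>0$ and a subsequence along which some set $A_n$ with $\varepsilon n\le|A_n|\le n/2$ has $o(n)$ boundary edges. After these edges are deleted, $\|C_1\|\le1-\varepsilon$ at $p=1$, whereas $\zeta(1)=1$. ∎

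**Proposition 12.** There are $(\alpha_n,0)$-expanding weighted graphs with $\alpha_n\ge c/\log n$, for an absolute constant $c>0$, such that $\|C_2\|\ge1/3$ with high probability.

*Proof.* Let $m$ be large and $\ell=\lceil2\log_2m\rceil$. Join two disjoint cliques of size $m$ by $\lfloor m/\ell\rfloor$ internally disjoint paths of length $\ell$. Then $2m\le n\le3m$. Give every edge weight $\log2$, so that $p=1/2$.

Let $|A|\le n/2$, so that $A$ cannot contain both cliques. There are three cases.

- If $A$ splits a clique, it has at least $m-1$ boundary edges.
- If $A$ contains one clique and misses the other, it has at least $\lfloor m/\ell\rfloor$ boundary edges.
- If $A$ misses both cliques, it has at least $2|A|/\ell$ boundary edges.

In each case there are at least $|A|/(3\ell)$ boundary edges, so we may take $\alpha_n=(\log 2)/(3\ell)$.

With high probability each clique remains connected after percolation. The probability that some joining path is entirely open is at most $m2^{-\ell}\le1/m$. ∎

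So the condition $\alpha_n\log n\to\infty$ for uniqueness cannot be relaxed to $\alpha_n\ge c/\log n$. Taking $k=m$ shows also that, with absolute constants in Theorem 2, the exponent $\alpha/10$ cannot be replaced by any $f(\alpha)$ with $f(\alpha)/\alpha\to\infty$ as $\alpha\to0$. We do not determine the best exponent when the prefactor is allowed to depend on $\alpha$.

## References

[1] M. Aizenman, H. Kesten, C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. *Comm. Math. Phys.* 111 (1987).

[2] D. Aldous, R. Lyons. Processes on unimodular random networks. *Electron. J. Probab.* 12 (2007).

[3] Y. Alimohammadi, C. Borgs, A. Saberi. Locality of random digraphs on expanders. *Ann. Probab.* 51 (2023). arXiv:2103.09952.

[4] N. Alon, I. Benjamini, A. Stacey. Percolation on finite graphs and isoperimetric inequalities. *Ann. Probab.* 32 (2004), 1727–1745.

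[5] I. Benjamini, A. Nachmias, Y. Peres. Is the critical percolation probability local? *Probab. Theory Related Fields* 149 (2011).

[6] J. van den Berg, O. Häggström, J. Kahn. Some conditional correlation inequalities for percolation and related processes. *Random Structures Algorithms* 29 (2006), 417–435.

[7] P. Easo, T. Hutchcroft. Supercritical percolation on finite transitive graphs I: Uniqueness of the giant component. arXiv:2112.12778.

[8] N. Gladkov. Percolation inequalities and decision trees. arXiv:2408.08457.

[9] N. Gladkov, A. Zimin. Bond percolation does not simulate site percolation. arXiv:2404.08873.

[10] R. van der Hofstad. The giant in random graphs is almost local. arXiv:2103.11733.

[11] R. van der Hofstad, M. Pandey. Are giants in random digraphs 'almost' local? arXiv:2403.02137.

[12] T. Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. *Ann. Probab.* 48 (2020).

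[13] M. Krivelevich, E. Lubetzky, B. Sudakov. Asymptotics in percolation on high-girth expanders. *Random Structures Algorithms* 56 (2020).

[14] R. O'Donnell, R. Servedio. Learning monotone decision trees in polynomial time. *SIAM J. Comput.* 37 (2007).

[15] M. Ren, N. Sun. Locality of critical percolation on expanding graph sequences. arXiv:2212.05943.

[16] S. Sarkar. A note on the local weak limit of a sequence of expander graphs. arXiv:1808.09073.
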